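\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Give or Take a Few Votes:\\ How Robust Is Resistance to Electoral Control?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Hemaspaandra, Hemaspaandra, and Rothe, extending work of Bartholdi, Tovey, and Trick, classified the complexity of controlling plurality, Condorcet, and approval elections. Twenty-one of the problems in their classification are NP-complete. For each of these we determine how large a margin the hardness survives. That is, we ask for which $\Delta$ it is hard to tell whether the chair has an action that succeeds however $\Delta$ ballots are changed, or has no action that succeeds even if $\Delta$ ballots are changed in the chair's favor. The original theorem is the case $\Delta=0$.

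With $n$ voters and $m$ candidates, three behaviors occur. Plurality's resistance to candidate control survives a constant fraction of the ballots. The threshold is exactly $n/10$ for adding candidates and for destructive partition of candidates, and, under the Exponential Time Hypothesis, exactly $n/6$ for deleting candidates. Every resistance of approval and Condorcet voting has threshold $\Theta(\sqrt{n\log m})$. Plurality's resistance to partition of voters is gone at $\Delta=1$.
\end{abstract}

\section{Introduction}

The authority that runs an election, called the chair, can often change its outcome without altering a ballot. The chair may admit or exclude candidates or voters, or split either group into subcommittees. Bartholdi, Tovey, and Trick~\cite{BTT92} proposed computational hardness as a defense against such \emph{control}. They studied plurality and Condorcet elections in which the chair wants a given candidate to win (\emph{constructive} control). Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR07} added approval voting, and a chair who wants a given candidate not to win (\emph{destructive} control). Their main result is a table that declares each system immune, vulnerable, or resistant to each type of control. Resistance means that deciding whether the chair can succeed is NP-complete. It holds in 21 cases.

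The elections built in the hardness proofs of~\cite{HHR07} are decided by a vote or two. A chair who works from polls has little use for an action that wins so narrowly, and will look for one with room to spare. The classification does not say whether that chair faces a hard problem.

In this paper, we answer this question for all 21 cases. Call an action \emph{$\Delta$-safe} if it succeeds no matter how $\Delta$ ballots are changed. Call an instance \emph{$\Delta$-hopeless} if no action succeeds, no matter how $\Delta$ ballots are changed. Telling these two situations apart is the usual control problem when $\Delta=0$, and it gets easier as $\Delta$ grows. We locate the \emph{critical margin} at which it passes from hard to polynomial time. Table~\ref{tab} gives the results. Each positive entry strengthens a resistance result of~\cite{BTT92,HHR07}, and each entry comes with an algorithm that rules out further strengthening, either exactly or up to a constant factor.

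\begin{table}[t]
\footnotesize\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Plurality} & Condorcet & Approval\\
Control by & Construct. & Destruct. & Construct. & Construct.\\ \hline\hline
Adding Candidates & $n/10$ & $n/10$ & -- & --\\ \hline
Deleting Candidates & $n/6^{\,*}$ & $n/6^{\,*}$ & -- & --\\ \hline
Partition of Candidates & $\Theta(n)$ & $n/10$ & -- & --\\ \hline
Run-off Partition of Cand. & $\Theta(n)$ & $n/10$ & -- & --\\ \hline
Adding Voters & -- & -- & $\Theta(\sqrt{n\log m})$ & $\Theta(\sqrt{n\log m})$\\ \hline
Deleting Voters & -- & -- & $\Theta(\sqrt{n\log m})$ & $\Theta(\sqrt{n\log m})$\\ \hline
Partition of Voters & TP: $0$ & TP: $0$ & $\Theta(\sqrt{n\log m})$ & $\Theta(\sqrt{n\log m})$\\ \hline
\end{tabular}
\caption{Critical margins, for $n$ voters and $m$ candidates. Partition entries hold under both tie-handling rules (TE and TP) unless marked. All cases that are dashed or not shown are immune or vulnerable~\cite{BTT92,HHR07}. The starred entries are NP-hard below $n/10$; their hardness between $n/10$ and $n/6$ assumes the Exponential Time Hypothesis.}
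\label{tab}
\end{table}

Cases that look alike in the original table thus turn out to be very different. A chair who can add candidates to a plurality election may be unable to distinguish certain victory from certain defeat, even when both are by a lead of nearly a fifth of the electorate. A chair who partitions the voters of a plurality election is protected against by nothing more than exact ties. Approval and Condorcet voting lie in between.

Later work on control has gone mainly in other directions. One line seeks systems with more resistances~\cite{FHHR09,Men13,EFRS15}. Another asks whether resistance persists on restricted domains~\cite{FHHR11} or on random elections~\cite{RS12}. Closest to ours is the work of Bui, Chavrimootoo, Le, and Nguyen~\cite{BCLN25}, who study the same three systems and ask how well the \emph{number of additions or deletions} can be approximated. We keep the chair's limit exact and measure slack in ballots, as is done for the margin of victory~\cite{Xia12}. Our question is akin to the ``window of error'' that Zuckerman, Procaccia, and Rosenschein~\cite{ZPR09} study for manipulation. We know of no earlier determination of these margins. Copying every ballot in the known reductions for candidate control widens the leads, but leaves them a vanishing fraction of $n$. For voter control, copying breaks the reductions, since the chair may treat copies differently.

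We borrow several ideas. The use of Label Cover in Lemma~\ref{lem:sep} follows the hardness proofs for red-blue set cover~\cite{CDKM00,DS04}. Lemma~\ref{lem:rows} adapts the way Charikar, Newman, and Nikolov~\cite{CNN11} amplify a constant gap to discrepancy $\Omega(\sqrt n)$, with one more step to gain a factor $\sqrt{\log m}$. Our approval elections are built on the pattern of those in~\cite{HHR07}.

\section{Preliminaries}

An election $(C,V)$ consists of a set of candidates and a list of voters with their ballots. In \emph{approval} voting a ballot is a set of approved candidates, and a candidate's score is the number of ballots approving it. In \emph{plurality} voting a ballot is a strict ranking, and a candidate's score is the number of ballots ranking it first among those who take part. In both systems the winners are the candidates of highest score, and the \emph{lead} of $a$ over $b$ is the score of $a$ minus that of $b$.

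In \emph{Condorcet} voting ballots are strict rankings, and the lead of $a$ over $b$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. A candidate wins if all its leads are positive. So in all three systems, a candidate is the unique winner exactly when all its leads are positive.

Changing one ballot changes a lead by at most $2$. Adding or removing one voter changes a lead by at most $1$. A plurality score cannot decrease when other candidates are removed. To \emph{lift} a candidate in a ranking is to move it to the top and leave the order of the others alone.

In two-stage elections, a tie in the first stage is handled in one of two ways. In model TE (ties eliminate) only a unique winner survives. In model TP (ties promote) all winners survive. The distinction does not arise for Condorcet voting.

ETH denotes the Exponential Time Hypothesis~\cite{IP01}: for some $\epsilon>0$, 3-SAT on $\nu$ variables cannot be solved in time $O(2^{\epsilon\nu})$.

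\section{Results}

The control problems are those of~\cite{HHR07}. A constructive action \emph{succeeds} if it makes a distinguished candidate $p$ the unique winner. A destructive action succeeds if a distinguished candidate $c$ is then not the unique winner. We write $n\ge1$ for the number of voters and $m\ge2$ for the number of candidates in an instance, counting those who may be added.

\begin{definition}
A \emph{$\Delta$-perturbation} of an instance is obtained by replacing the ballots of at most $\Delta$ voters with arbitrary ballots. Voters keep their identities, so the available actions do not change. An action is \emph{$\Delta$-safe} if it succeeds in every $\Delta$-perturbation. The instance is \emph{$\Delta$-hopeless} if no action succeeds in any $\Delta$-perturbation.

Let $\Delta=\Delta(n,m)$ be integer-valued. A system is \emph{$\Delta$-resistant} to a type of control if it is NP-hard to distinguish instances with a $\Delta$-safe action from $\Delta$-hopeless instances. It is \emph{$\Delta$-vulnerable} if a polynomial-time algorithm accepts all instances of the first kind and rejects all of the second.
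\end{definition}

Resistance at $\Delta$ implies resistance at every smaller margin, and in particular the resistance of~\cite{HHR07}. Vulnerability at $\Delta$ implies vulnerability at every larger margin. Each of our algorithms accepts only after finding an action and a $\Delta$-perturbation in which it succeeds. Below, $\delta\ge0$ is a rational constant.

\subsubsection*{Control by Adding Candidates}
\begin{description}
\item[Given:] Qualified candidates $C$, including the distinguished one, further candidates called spoilers, and voters with ballots over both.
\item[Action:] Add any set of spoilers to $C$.
\end{description}

\begin{theorem}\label{thm:AC}
For both constructive and destructive control by adding candidates, plurality is $\lfloor\delta n\rfloor$-resistant for every $\delta<1/10$, and is $\Delta$-vulnerable for $\Delta>n/10$.
\end{theorem}

\subsubsection*{Control by Deleting Candidates}
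\begin{description}
\item[Given:] An election, a distinguished candidate, and a limit $k$.
\item[Action:] Delete at most $k$ candidates other than the distinguished one.
\end{description}

\begin{theorem}\label{thm:DC}
For both constructive and destructive control by deleting candidates, plurality is $\lfloor\delta n\rfloor$-resistant for every $\delta<1/10$. Unless ETH fails, it is not $\lfloor\delta n\rfloor$-vulnerable for any $\delta<1/6$. It is $\Delta$-vulnerable for $\Delta>n/6$.
\end{theorem}

\subsubsection*{Control by Partition and Run-Off Partition of Candidates}
\begin{description}
\item[Given:] An election $(C,V)$ and a distinguished candidate.
\item[Action:] Split $C$ into $C_1$ and $C_2$. Under \emph{partition}, the final round is among $C_2$ and the survivors of $(C_1,V)$. Under \emph{run-off partition}, it is among the survivors of $(C_1,V)$ and of $(C_2,V)$. All of $V$ votes in the final round.
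\end{description}

\begin{theorem}\label{thm:PC}
For partition and run-off partition of candidates, in models TE and TP, plurality is $\lfloor\delta n\rfloor$-resistant to constructive and to destructive control for every $\delta<1/10$. It is $\Delta$-vulnerable to destructive control for $\Delta>n/10$, and to constructive control for $\Delta>n/2$.
\end{theorem}

\subsubsection*{Control by Adding and by Deleting Voters}
\begin{description}
\item[Given:] An election, a distinguished candidate, a limit $k$, and, for adding voters, a list of unregistered voters.
\item[Action:] Add at most $k$ unregistered voters, or, respectively, delete at most $k$ voters.
\end{description}

\begin{theorem}\label{thm:AV}
There is a constant $\gamma>0$ such that approval and Condorcet voting are $\lfloor\gamma\sqrt{n\ln m}\rfloor$-resistant to constructive control by adding voters and by deleting voters. They are $\Delta$-vulnerable for $\Delta\ge40\lceil\sqrt{n\ln 8m}\,\rceil$. For such $\Delta$, if a $\Delta$-safe action exists, then an action that succeeds on the given ballots can be found in polynomial time.
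\end{theorem}

\subsubsection*{Control by Partition of Voters}
\begin{description}
\item[Given:] An election $(C,V)$ and a distinguished candidate.
\item[Action:] Split $V$ into $V_1$ and $V_2$. The final round is among the survivors of $(C,V_1)$ and of $(C,V_2)$, and all of $V$ votes in it.
\end{description}

\begin{theorem}\label{thm:PV}
All statements of Theorem~\ref{thm:AV} also hold for constructive control by partition of voters, for approval voting in models TE and TP and for Condorcet voting. In model TP, plurality is $1$-vulnerable to constructive and to destructive control by partition of voters.
\end{theorem}

The last two problems are NP-complete~\cite{HHR07}, so their critical margin is exactly $0$.

\section{Proofs}

We begin with three tools. Section~\ref{sec:vul} then proves the vulnerability statements of Theorems~\ref{thm:AC}--\ref{thm:PV}, and Section~\ref{sec:res} proves the hardness statements.

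\subsection{Changing Ballots and Rounding}

In a plurality election with scores $s(\cdot)$, and for a fixed $\Delta\ge1$, say that $a$ is \emph{within reach} if
\[
\sum_{b\ne a}\max\{0,\;s(b)-s(a)-\Delta+1\}\le\Delta .
\]

\begin{lemma}\label{lem:plur}
Consider a plurality election with at least one voter.
\begin{enumerate}
\item For $b\neq a$, changing at most $\Delta$ ballots can lower the lead of $a$ over $b$ by $2\Delta$ or make it negative.
\item If $a$ is within reach, lifting $a$ in at most $\Delta$ ballots makes it the unique winner.
\item If $a$ is not within reach, the set $H$ of candidates with score at least $s(a)+\Delta$ is nonempty and has total score at least $|H|(s(a)+\Delta-1)+\Delta+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, if $s(a)\ge\Delta$, lift $b$ in $\Delta$ of $a$'s ballots. Otherwise lift $b$ in all of them, and in one more ballot if there is one. Then $a$ has no votes and $b$ has some.

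For part 2, lift $a$ in enough ballots of each $b$ to bring $b$ down to at most $s(a)+\Delta-1$. Continue until $a$ has gained $\Delta$ votes or has all the votes. Part 3 restates the definition.
\end{proof}

\begin{lemma}\label{lem:lead}
In an approval or Condorcet election with at least one voter, if the lead of $a$ over $b$ is at most $\ell$, where $\ell\ge1$, then changing at most $\ell$ ballots makes it negative.
\end{lemma}
\begin{proof}
If the lead is $\lambda\ge1$, at least $\lambda$ voters favor $a$ over $b$. Make $\lambda$ of them favor $b$ over $a$. If the lead is $0$, some voter does not favor $b$ over $a$, and we change that voter.
\end{proof}

The third tool is Hoeffding's inequality, derandomized by the method of Raghavan~\cite{Rag88}.

\begin{lemma}\label{lem:round}
Given a rational $x\in[0,1]^s$ and at most $2m$ linear forms with coefficients in $\{-1,0,1\}$, one can find in polynomial time a point of $\{0,1\}^s$ at which each form differs from its value at $x$ by at most $\sqrt{s\ln 8m}$.
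\end{lemma}

\subsection{Proving Vulnerability}\label{sec:vul}

By monotonicity, we may take $\Delta$ to be the least integer allowed by the statement being proved.

\subsubsection{Plurality Voting, Partition of Voters}

\begin{theorem}
In model TP, plurality is $1$-vulnerable to constructive and to destructive control by partition of voters.
\end{theorem}
\begin{proof}
The algorithm examines the given ballots and every list obtained from them by lifting one candidate in one ballot. For each list it tries the following partitions, and it accepts if one succeeds.
\begin{enumerate}
\item[(i)] The partition $(V,\emptyset)$.
\item[(ii)] For each pair $u_1,u_2$ of candidates, possibly equal, a partition in which $u_i$ is the unique winner of $V_i$ for $i=1,2$, if there is one. The outcome depends only on the pair.
\item[(iii)] In the destructive case, a partition in which $c$ is a winner of neither part, if there is one.
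\end{enumerate}
For (ii), try all values for the score of $u_1$ in $V_1$ and of $u_2$ in $V_2$. Once these are fixed, each candidate's voters can be divided independently. For (iii), try all ways to divide $c$'s score and all choices of a candidate to beat $c$ in each part. This takes polynomial time.

Let $(V_1,V_2)$ be $1$-safe. If a part is empty, (i) succeeds. In a nonempty part, a tie can be broken in favor of any winner by lifting that winner in a ballot of another. So if at most one part is tied, safety implies that (ii) succeeds for one of the lists. Suppose that both parts are tied.

In the constructive case $p$ is a winner of both parts, since otherwise breaking at most one tie would keep $p$ out of the final round. So no candidate has a higher score than $p$ in $(C,V)$. After one lift, $p$ is the unique winner of $(C,V)$. Then (i), which sends everyone to the final round, succeeds.

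In the destructive case, if $c$ is a winner of at most one part, breaking at most one tie gives a partition as in (iii). Otherwise let $y\ne c$ be a winner of $V_2$. Take a voter in $V_1$ who ranks $c$ first, lift $y$ in this ballot, and move the voter to $V_2$. Now $c$ is beaten in both parts, so (iii) succeeds.
\end{proof}

\subsubsection{Plurality Voting, Candidate Control}

\begin{theorem}
Plurality is $\Delta$-vulnerable to destructive control by deleting candidates if $\Delta>n/6$. It is $\Delta$-vulnerable to destructive control by adding candidates, and by partition and run-off partition of candidates in both models, if $\Delta>n/10$.
\end{theorem}
\begin{proof}
\emph{Deleting candidates.} Accept if some lead of $c$ in the given election is less than $2\Delta$. By Lemma~\ref{lem:plur}, doing nothing then succeeds in some perturbation. Otherwise $c$ has at least $2\Delta$ votes after any deletion. If $c$ were then not within reach, some set of rivals would have at least $4\Delta$ votes, so $n\ge6\Delta$. Hence no action is safe, and we reject.

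\emph{The other types.} Let $C_0$ be the set of qualified candidates in the case of adding candidates, and $\{c\}$ in the partition cases. The \emph{test sets} are the set of all candidates and the sets $C_0\cup\{w,w'\}$, for any two candidates $w,w'$, possibly equal. Accept if some lead of $c$ in some test set $Y$ is less than $2\Delta$. In some perturbation $c$ is then not even a winner of $Y$, and the chair succeeds by adding $Y-C_0$ or by taking $C_1=Y$.

Otherwise reject. In this case at least $2\Delta$ voters rank $c$ first among all candidates. We claim that for any two sets $Y_1,Y_2\supseteq C_0$, a single choice of at most $\Delta$ lifts of $c$ makes $c$ the unique winner of both.

Call a rival \emph{heavy} in $Y_i$ if it has at least $3\Delta$ votes there. Let $U$ be the set of voters for a heavy rival $w$ in one of the two sets. Let $U'$ be the set of voters for a heavy rival $w'$ in the same set or the other. In the test set $C_0\cup\{w\}$, all of $U$ votes for $w$. So $2|U|+2\Delta\le n$, which gives $|U|<4\Delta$. In $C_0\cup\{w,w'\}$, all of $U\cup U'$ votes for $w$ or $w'$, and one of the two gets at least half of these votes. So $\frac32|U\cup U'|+2\Delta\le n$, which gives
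\[
|U\cup U'|<16\Delta/3 .
\]
It follows that each $Y_i$ has at most one heavy rival, since two would have disjoint sets of voters.

Suppose that both sets have one, with voter sets $U$ and $U'$, and let $h=\max(|U|,|U'|)-3\Delta+1$. Then $h\le\Delta$. Also $|U\cap U'|>\max(|U|,|U'|)+3\Delta-16\Delta/3$, so $|U\cap U'|\ge h$. Lift $c$ in $h$ ballots of $U\cap U'$. If only one set has a heavy rival, do the same with $U'=U$. Now no rival has $3\Delta$ votes in either set. Keep lifting $c$ until it has gained $\Delta$ first places or has them all. This proves the claim.

The claim shows at once that no choice of spoilers is safe. Given a partition, note that lifting $c$ does not affect a subelection without $c$. Let $Y_2$ be the set of finalists when $c$ alone survives its own subelection, if it is in one. Let $Y_1$ be the candidate set of that subelection, or $Y_2$ if there is none. By the claim, the partition is not safe.
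\end{proof}

\begin{theorem}
Plurality is $\Delta$-vulnerable to constructive control by deleting candidates if $\Delta>n/6$, by adding candidates if $\Delta>n/10$, and by partition and run-off partition of candidates in both models if $\Delta>n/2$.
\end{theorem}
\begin{proof}
If $\Delta>n/2$, we can lift $p$ in a majority of the ballots, and then $p$ wins every round. So no instance is hopeless.

For adding and deleting, do the following for every set $H$ of at most ten candidates. Start with all candidates. As long as some candidate outside $H\cup\{p\}$ has at least $\Delta$ votes, remove one such candidate. Call the resulting set $Y'$. Accept if $Y'$ is the result of a legal action and $p$ is within reach in $Y'$. For adding candidates, accept also if $p$ is within reach in $C\cup H$. Acceptance is justified by Lemma~\ref{lem:plur}.

Suppose that a safe action produces the candidate set $Y$. By Lemma~\ref{lem:plur}, all leads of $p$ in $Y$ exceed $2\Delta$. Consider the iteration in which $H$ is the set of rivals with at least $\Delta$ votes in $Y$. Any other rival in $Y$ has fewer than $\Delta$ votes in every superset of $Y$, so it is never removed. Thus $Y\subseteq Y'$, and $Y'$ is legal.

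Assume that the algorithm rejects. By Lemma~\ref{lem:plur}, there is a set $H'$ of $j\ge1$ rivals who each have at least $\Delta$ votes in $Y'$, and together have at least $j(\Delta-1)+\Delta+1$. Since none was removed, $H'\subseteq H\subseteq Y$. So these bounds hold in $Y$ too. Let $\Sigma$ be the total score of $H'$ in $Y$, and let $\rho\geq\Delta$ be the largest of these scores. We have
\[
\rho+\Sigma\ge4\Delta-1,
\]
because $\rho=\Sigma\ge2\Delta$ if $j=1$, and $\Sigma\ge3\Delta-1$ if $j\ge2$. The score $a$ of $p$ in $Y$ is at least $\rho+2\Delta+1$. Hence $n\ge a+\Sigma\ge6\Delta$, a contradiction in the case of deleting candidates.

In the case of adding candidates, $p$ is also not within reach in $C\cup H\subseteq Y$, where it has at least $a$ votes. If two rivals there have at least $a+\Delta$ votes each, then $n\ge3a+2\Delta>10\Delta$. If not, Lemma~\ref{lem:plur} gives one rival with at least $a+2\Delta$ votes. The members of $H'$ other than this rival have at least $\Sigma-\rho$ votes in total. So
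\[
n\ge2a+2\Delta+\Sigma-\rho\ge6\Delta+2+\rho+\Sigma>10\Delta .
\]
Both alternatives contradict $\Delta>n/10$.
\end{proof}

\subsubsection{Approval and Condorcet Voting}

Let $E=\lceil\sqrt{n\ln8m}\,\rceil$ and $\Delta=40E$. We describe an action by a 0-1 vector that says which voters are added, deleted, or placed in $V_2$. Each lead in the resulting election, or in either part, is a constant plus a linear form in this vector with coefficients in $\{-1,0,1\}$. To \emph{solve and round} a system of inequalities on such forms is to find a solution with entries in $[0,1]$ by linear programming, and then apply Lemma~\ref{lem:round}. Each inequality then holds up to an error of $E$.

\begin{theorem}
For approval and Condorcet voting, and for constructive control by adding, deleting, or partition of voters, if a $\Delta$-safe action exists, then a successful action can be found in polynomial time.
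\end{theorem}
\begin{proof}
\emph{Adding and deleting voters.} By Lemma~\ref{lem:lead}, a safe action gives $p$ leads of at least $\Delta$. Solve and round these inequalities together with the limit $k$. Then undo at most $E$ additions or deletions to restore the limit. The leads are still at least $\Delta-2E>0$.

\emph{Partition of voters.} If $p$ is the unique winner of $(C,V)$, then $(V,\emptyset)$ succeeds. So assume it is not. Then both parts of a safe partition $(V_1^*,V_2^*)$ are nonempty. In one of them, say $V_1^*$, all leads of $p$ exceed $20E$. Otherwise, by Lemma~\ref{lem:lead}, $\Delta$ changes would make $p$ lose both parts.

Call $d\ne p$ \emph{dangerous} if the lead of $p$ over $d$ in $(C,V)$ is not positive. A partition succeeds if $p$ is the unique winner of $V_1$ and no dangerous candidate is a winner of $V_2$.

\emph{Approval voting.} Let $u$ be a winner of $V_2^*$, and suppose that its lead there over a dangerous $d$ is $\ell<\Delta$. Take $\ell+1$ ballots of $V_2^*$ that do not approve $d$, and change them to approve only $d$. If there are not that many, change all such ballots, and change one arbitrary ballot of $V_2^*$ in the same way. Either way $d$ becomes the unique winner of $V_2^*$ and stays dangerous. This contradicts safety.

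So for some $u$ the following system is feasible: all leads of $p$ in $V_1$, and the leads of $u$ over all dangerous candidates in $V_2$, are at least $20E$. Try every $u$, and solve and round. The resulting partition succeeds in both models.

\emph{Condorcet voting.} Solve and round the requirement that all leads of $p$ in $V_1$ are at least $20E$, and call the result $x$. We are done unless the second part of $x$ has a dangerous winner $d$.

We claim that in $V_2^*$ some candidate $e$ has a lead of at least $18E$ over $d$. Suppose not. If $|V_2^*|<20E$, lift $d$ in all of $V_2^*$. Otherwise give each voter in $V_2^*$ the weight $20E/|V_2^*|$ and apply Lemma~\ref{lem:round}. This yields a set of at most $21E$ voters in which every candidate not beaten by $d$ in $V_2^*$ is ranked above $d$ at least $9E$ times. Lifting $d$ in these ballots improves its lead over each such candidate by at least $18E$. In both cases $d$ becomes the winner of $V_2^*$ and stays dangerous, contradicting safety.

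Trying every $e$, solve and round the earlier requirement together with a lead of $18E$ for $e$ over $d$ in $V_2$. This gives a partition $x'$ whose second part is not won by $d$. In both $x$ and $x'$, the leads of $p$ in the first part are at least $19E$.

Now bisect. Suppose that $x$ and $x'$ differ on $s\ge2$ voters. Round their midpoint on these $s$ coordinates, using as forms the leads of $p$ and the distance from $x$. Then move at most $\sqrt{s\ln8m}+\frac12$ more of these voters so that the distance from $x$ is exactly $\lfloor s/2\rfloor$. The new partition replaces $x$ if $d$ wins its second part, and replaces $x'$ otherwise. This step lowers our bound on the leads of $p$ by at most $3\sqrt{s\ln8m}$, and it reduces $s$ to at most $2s/3$. The total loss is therefore at most $3E/(1-\sqrt{2/3})<17E$.

At the end $x$ and $x'$ differ on one voter, and $p$ wins the first part of $x'$. In the second part of $x'$, candidate $d$ is not a winner, but none of its leads is negative. So that part has no winner, and $x'$ succeeds.
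\end{proof}

\subsection{Proving Resistance}\label{sec:res}

\subsubsection{Plurality Voting}

An instance of Label Cover is a bipartite graph with edge set $F$ and a relation $\Pi_e\subseteq\{1,\dots,q\}^2$ for each edge. A labeling of the vertices satisfies $e$ if the labels of its endpoints form a pair in $\Pi_e$. For every $\sigma>0$ there is a $q$ for which it is NP-hard to distinguish instances in which some labeling satisfies all edges from those in which none satisfies more than $\sigma|F|$ edges~\cite{ALMSS98,Raz98}.

\begin{lemma}\label{lem:sep}
Fix $0<\epsilon<1/4$. Consider a set $X$ and two lists $\cA$ and $\cB$, each of $N$ subsets of $X$, such that no element lies in more than $\epsilon N$ members of either list. It is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some $S\subseteq X$ meets all members of $\cB$ and at most $\epsilon N$ members of $\cA$.
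\item[No:] Every $S\subseteq X$ that meets more than $\epsilon N$ members of $\cB$ meets at least $(1-\epsilon)N$ members of $\cA$.
\end{description}
\end{lemma}
\begin{proof}
Let $K=2/\epsilon^2$, and reduce from Label Cover with $\sigma<\epsilon^3/(32K^2)$. By adding unused labels and copying the graph, assume that $q$ and $|F|$ are at least $1/\epsilon$. Put $\tau=\lfloor\epsilon q\rfloor\ge\epsilon q/2$, which is a constant.

Let $X$ consist of the triples $(e,a,b)$ with $(a,b)\in\Pi_e$. For $e=uv$, such a triple \emph{uses} label $a$ at $u$ and label $b$ at $v$. A \emph{slot} is a choice of an edge, one of its endpoints, and a label. For every $\tau$-tuple of slots, $\cA$ contains the set of elements that use, for some slot of the tuple, that slot's label at that slot's vertex. For every edge $e$, the list $\cB$ contains the set of elements whose first entry is $e$. We repeat the members of $\cB$ equally often so that both lists have length $N=(2q|F|)^\tau$. Each element lies in $N/|F|\le\epsilon N$ members of $\cB$.

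For $S\subseteq X$, let $L_S(v)$ be the set of labels that elements of $S$ use at $v$. Let $\lambda(S)$ be the expectation of $|L_S(v)|$ for a random endpoint $v$ of a random edge. Then $S$ meets exactly the fraction
\[
1-(1-\lambda(S)/q)^\tau
\]
of $\cA$. If $\lambda(S)\le1$, this is at most $\tau/q\le\epsilon$. That applies to single elements. It also applies to the set that has one element per edge, chosen according to a satisfying labeling, and so it gives the Yes case.

Now suppose that no labeling satisfies more than $\sigma|F|$ edges, and that $S$ meets more than $\epsilon N$ members of $\cB$. Assume $\lambda(S)\le K$. By Markov's inequality, at most $\epsilon|F|/2$ edges have an endpoint with $|L_S(v)|>4K/\epsilon$. Label each vertex at random from $L_S(v)$, when this set is nonempty. The expected fraction of satisfied edges is at least $(\epsilon/2)(\epsilon/4K)^2>\sigma$, a contradiction. So $\lambda(S)>K$, and $S$ meets a fraction at least $1-\exp(-K\tau/q)\ge1-\exp(-1/\epsilon)\ge1-\epsilon$ of $\cA$.
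\end{proof}

One election serves for all twelve types of candidate control.

\begin{construction}\label{con:plur}
Given $X$, $\cA$, and $\cB$, take the candidates $X\cup\{c,p\}$ and the following $n=5N$ voters. A set in a ballot stands for its members in any order, and dots stand for the remaining candidates.
\begin{itemize}
\item There are $N$ voters $c>p>\cdots$.
\item For each $A\in\cA$ there are two voters $A>p>c>\cdots$.
\item For each $B\in\cB$ there are two voters $B>c>p>\cdots$.
\end{itemize}
\end{construction}

\begin{claim}\label{cla:plur}
In each of the following situations, all leads of the named candidate are at least $(1-4\epsilon)N$.
\begin{enumerate}
\item Candidate $p$, in any candidate set that contains $p$ but not $c$.
\item Candidate $p$, in the set $S\cup\{c,p\}$, where $S$ is as in the Yes case.
\item Candidate $c$, in any candidate set that contains $c$, in the No case.
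\end{enumerate}
\end{claim}
\begin{proof}
If $c$ or $p$ takes part, each member of $X$ has at most $4\epsilon N$ votes. Candidate $c$ has at least $N$ votes when it takes part, and $p$ has at least $N$ when it takes part without $c$. This gives part 1. In part 2, $c$ has exactly $N$ votes and $p$ has at least $2(1-\epsilon)N$.

For part 3, it remains to compare $c$ with $p$ in a set $S\cup\{c,p\}$ with $S\subseteq X$. If $S$ meets at most $\epsilon N$ members of $\cB$, then $c$ has at least $(3-2\epsilon)N$ votes and $p$ has at most $2N$. Otherwise $p$ has at most $2\epsilon N$ votes.
\end{proof}

\begin{corollary}\label{cor:plur}
For every $\delta<1/10$, plurality is $\lfloor\delta n\rfloor$-resistant to each of the twelve types of candidate control.
\end{corollary}
\begin{proof}
Choose $\epsilon$ with $1-4\epsilon>10\delta$. The leads in Claim~\ref{cla:plur} then exceed $2\delta n$, so they stay positive in every $\lfloor\delta n\rfloor$-perturbation.

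In the No case, $c$ is the unique winner of every round it enters, in every perturbation. So it is hopeless both to stop $c$ and to make $p$ win, provided that $c$ cannot be deleted.

In the Yes case, there is a safe way to make $p$ win and hence to stop $c$. For adding candidates, let $\{c,p\}$ be qualified and add $S$. For deleting candidates, let the limit be $|X|$ and delete $X-S$. For the partition types take $C_1=S\cup\{c,p\}$. Then $p$ alone survives $C_1$, and $p$ wins the final round by part 1 of the claim.

The only type in which $c$ could be deleted is constructive control by deleting candidates. There we replace $c$ by one more copy than the limit, ranked consecutively and in the same order in all ballots. Some copy always remains. The first remaining copy gets exactly the votes of $c$, and the others get none.
\end{proof}

With a limit on deletions, the third group of voters can be dropped. We use the following consequence of a theorem of Manurangsi~\cite{Man17}. Assuming ETH, for every $\sigma>0$, no polynomial-time algorithm, given a graph and an integer $\kappa\ge2$, distinguishes graphs with a $\kappa$-clique from graphs in which every $\kappa$ vertices span at most $\sigma\binom\kappa2$ edges.

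\begin{theorem}
Assuming ETH, for every $\delta<1/6$, plurality is not $\lfloor\delta n\rfloor$-vulnerable to constructive or to destructive control by deleting candidates.
\end{theorem}
\begin{proof}
Choose $0<\epsilon<1/4$ with $1-2\epsilon>6\delta$. Let $K=2/\epsilon^2$ and $\sigma<1/(2K^2)$. Given a graph and $\kappa$, let $X$ be the edge set and $h=\binom\kappa2$. We may assume $|X|>h$, as otherwise it is easy to test for a $\kappa$-clique.

Choose $r$ with $\kappa/\epsilon\le2^r<2\kappa/\epsilon$, and take a polynomial-size pairwise independent family of maps from the vertices to $\{0,1\}^r$. For each map, let $\cA$ contain the set of edges with an endpoint mapped to zero. Put $N=|\cA|$. By the union bound, a single edge meets at most $\epsilon N$ members of $\cA$, and so does the edge set of a $\kappa$-clique.

Suppose instead that every $\kappa$ vertices span at most $\sigma h$ edges, and let $S$ be any set of at least $h$ edges. Then $S$ touches more than $K\kappa$ vertices. Otherwise a random choice of $\kappa$ of the touched vertices would span at least $h/(2K^2)$ edges in expectation. The expected number of touched vertices mapped to zero thus exceeds $K\epsilon/2=1/\epsilon$. By Chebyshev's inequality, $S$ meets at least $(1-\epsilon)N$ members of $\cA$.

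Use the first two groups of voters of Construction~\ref{con:plur}, so that $n=3N$, and let the limit be $|X|-h$. When $c$ takes part, it has at least $N$ votes, and each member of $X$ has at most $2\epsilon N$. If there is a clique, deleting all other edges leaves $c$ with $N$ votes and $p$ with at least $2(1-\epsilon)N$. In the other case, at least $h$ edges remain after any legal deletion, so $p$ has at most $2\epsilon N$ votes. In each case the winner's leads are at least $(1-2\epsilon)N>2\delta n$. For constructive control, replace $c$ by copies as in Corollary~\ref{cor:plur}.
\end{proof}

\subsubsection{Approval and Condorcet Voting}

All seven reductions start from the following problem.

\subsubsection*{Balanced Selection}
\begin{description}
\item[Given:] Integers $k\le t$ and a list of subsets $R$ of $\{1,\dots,t\}$, called \emph{rows}, each with an integer \emph{demand} $0\le r_R\le|R|$. The rows come in complementary pairs $R,\overline R$ with $r_R+r_{\overline R}=k$. One pair consists of $I=\{1,\dots,t\}$ and $\emptyset$.
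\item[Question:] Is there a set $J\subseteq I$ of size $k$ with $|J\cap R|=r_R$ for every row?
\end{description}
For $J\subseteq I$, define
\[
\disc_R(J)=|J\cap R|-|J-R|-(2r_R-k),
\]
so that
\begin{equation}\label{eq:disc}
|J\cap R|-r_R=\tfrac12\bigl(\disc_R(J)+|J|-k\bigr).
\end{equation}
A solution has $\disc_R(J)=0$ for every row.

\begin{lemma}\label{lem:rows}
There is a constant $\gamma_0>0$ such that, with $L=\gamma_0\sqrt{t\ln t}$, it is NP-hard to distinguish the following cases for instances with $O(t^3)$ rows.
\begin{description}
\item[Yes:] There is a solution.
\item[No:] For every $J\subseteq I$, of any size, some row has $\disc_R(J)\le-L$.
\end{description}
\end{lemma}
\begin{proof}
An instance of three-dimensional matching has three disjoint classes of $k$ elements each, and $t$ triples that each contain one element of every class. Petrank~\cite{Pet94} showed that there are constants $\beta$ and $\eta>0$ with the following property. Even if each element lies in at most $\beta$ triples, it is NP-hard to distinguish instances with a perfect matching from those in which every matching has at most $(1-\eta)k$ triples. We may assume that $k$ is large and that each element lies in some triple. Then $k\le t\le\beta k$.

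Take a four-wise independent sample space in $\{-1,1\}^k$ of size $O(k^2)$~\cite{ABI86}. Divide the coordinates into $g=\lfloor\log_2k\rfloor$ blocks of size at most $2k/g$. Form all vectors that arise from a sample point by negating any set of blocks. There are $O(k^3)$ such vectors, and they are closed under negation.

For each class and each such vector $s$, make a row $R$ from the triples whose element $i$ in that class has $s_i=1$. Its demand is the number of $i$ with $s_i=1$. Negating $s$ gives the complementary row. Add the pair $I,\emptyset$. A perfect matching is a solution.

Suppose that every matching has at most $(1-\eta)k$ triples, and fix $J$. For each element $i$, let $y_i$ be the number of triples in $J$ containing $i$, minus $1$. The row defined by a class and a vector $s$ has $\disc_R(J)=\sum_is_iy_i$, with the sum taken over that class.

Let $b$ be the number of elements with $y_i\ne0$. The set $J$ has at least $k-b$ triples, and those that avoid these $b$ elements form a matching. So $k-b-\beta b\le(1-\eta)k$. Hence in some class at least $\eta'k$ of the $y_i$ are nonzero, where $\eta'=\eta/(3\beta+3)$.

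Consider a block containing $\nu$ of these nonzero entries. Let $Z$ be the inner product, on that block, of $y$ with a random sample point. Four-wise independence gives $\mathbb E Z^2\ge\nu$ and $\mathbb E Z^4\le3(\mathbb E Z^2)^2$. By H\"older's inequality,
\[
\mathbb E|Z|\ge\frac{(\mathbb E Z^2)^{3/2}}{(\mathbb E Z^4)^{1/2}}\ge\sqrt{\nu/3}\ge\frac{\nu}{\sqrt{6k/g}} .
\]
So for some sample point, the values $|Z|$ over all blocks sum to at least $\eta'\sqrt{kg/6}$. Negate blocks so that no block contributes positively. The resulting row has $\disc_R(J)\le-\eta'\sqrt{kg/6}$, which is at most $-L$ for a suitable $\gamma_0$.
\end{proof}

Fix such an instance. Put $\Lambda=\lfloor L/10\rfloor$ and $T=8t$. We may assume that $t$ is large, so that $1\le\Lambda\le t$. Let $\Delta$ be the largest integer with $2\Delta<\Lambda$. Every election below has $O(t)$ voters and $O(t^3)$ candidates. Hence $\Delta\ge\gamma\sqrt{n\ln m}$ for some constant $\gamma>0$, and it suffices to prove safety and hopelessness at margin $\Delta$.

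A lead of at least $\Lambda$ stays positive in every $\Delta$-perturbation. Say that $p$ is \emph{alive} in an election if all its leads exceed $-\Lambda$. If $p$ is not alive, it is not a winner in any $\Delta$-perturbation. In all constructions the candidates include $p$ and one candidate $c_R$ for each row.

\begin{theorem}
Approval and Condorcet voting are $\lfloor\gamma\sqrt{n\ln m}\rfloor$-resistant to constructive control by adding voters.
\end{theorem}
\begin{proof}
The limit is $k$, and there is one unregistered voter for each $j\in I$.

For approval voting, $\Lambda$ registered voters approve only $p$. Another $k$ registered voters do not approve $p$, and exactly $r_R$ of them approve $c_R$. Unregistered voter $j$ approves $p$ and every $c_R$ with $j\notin R$. After adding $J$, the lead of $p$ over $c_R$ is $\Lambda+|J\cap R|-r_R$. For a solution, all leads equal $\Lambda$. In the No case, (\ref{eq:disc}) and $|J|\le k$ show that some lead is at most $\Lambda-L/2\le-\Lambda$.

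For Condorcet voting, $\Lambda$ registered voters rank $p$ first. Among another $k$ registered voters, exactly $r_R$ rank $c_R$ above $p$. Unregistered voter $j$ ranks $c_R$ above $p$ exactly when $j\notin R$. After adding $J$, the lead of $p$ over $c_R$ is $\Lambda+\disc_R(J)$. This equals $\Lambda$ for a solution. In the No case it is at most $-\Lambda$ for some row.
\end{proof}

The remaining reductions use one base election for each system. Each has an \emph{item voter} for every $j\in I$, some \emph{filler voters}, and $\Lambda$ \emph{loyal voters}.

\begin{construction}\label{con:base}
In the approval base election:
\begin{itemize}
\item Item voter $j$ approves exactly the $c_R$ with $j\in R$.
\item There are $t$ filler voters. All approve $p$, and exactly $t-|R|+r_R$ of them approve $c_R$.
\item The loyal voters approve only $p$.
\end{itemize}
In the Condorcet base election:
\begin{itemize}
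\item Item voter $j$ ranks $c_R$ above $p$ exactly when $j\in R$.
\item There are $t-k$ filler voters, and exactly $|R|-r_R$ of them rank $c_R$ below $p$. This is possible because $(|R|-r_R)+(|\overline R|-r_{\overline R})=t-k$.
\item The loyal voters rank $p$ first.
\end{itemize}
\end{construction}

\begin{claim}\label{cla:base}
Remove from a base election the item voters in $J$ and $\pi$ other voters.
\begin{enumerate}
\item If $J$ is a solution and $\pi=0$, all leads of $p$ equal $\Lambda$.
\item In the No case, if $p$ is alive, then $|J|>k+6\Lambda$ for approval voting and $|J|+\pi>k+14\Lambda$ for Condorcet voting.
\end{enumerate}
\end{claim}
\begin{proof}
For approval voting and $\pi=0$, the lead of $p$ over $c_R$ is $\Lambda+|J\cap R|-r_R$. Removing other voters cannot raise it, since they all approve $p$. In the No case, if $p$ is alive, (\ref{eq:disc}) gives $\Lambda+(|J|-k-L)/2>-\Lambda$. Hence $|J|>k+L-4\Lambda\ge k+6\Lambda$.

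For Condorcet voting and $\pi=0$, the lead of $p$ over $c_R$ is $\Lambda+\disc_R(J)$. Removing $\pi$ other voters raises it by at most $\pi$. So in the No case, if $p$ is alive, $\pi>L-2\Lambda\ge8\Lambda$. All filler and loyal voters rank $c_I$ below $p$, so the lead over $c_I$ is exactly $\Lambda+|J|-k-\pi$. This gives $|J|>k+\pi-2\Lambda$, and hence $|J|+\pi>k+14\Lambda$.
\end{proof}

Taking the limit to be $k$, we obtain the following.

\begin{corollary}
Approval and Condorcet voting are $\lfloor\gamma\sqrt{n\ln m}\rfloor$-resistant to constructive control by deleting voters.
\end{corollary}

For partition of voters, $V_2$ plays the role of the deleted voters. We arrange that if $V_2$ is too large, it sends to the final round a candidate who beats $p$.

\begin{theorem}
In models TE and TP, approval voting is $\lfloor\gamma\sqrt{n\ln m}\rfloor$-resistant to constructive control by partition of voters.
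\end{theorem}
\begin{proof}
Add candidates $x,y,z_1,z_2$ to the approval base election. Item voters also approve $y$, and filler voters also approve $z_1$ and $z_2$. Add the following voters.
\begin{itemize}
\item For $i=1,2$, there are $T$ voters who approve exactly $y$ and $z_i$.
\item There are $2T+k+\Lambda$ voters who approve only $x$.
\item There are $4T$ \emph{neutral} voters who approve everyone except $x$.
\end{itemize}
No new voter affects the lead of $p$ over any $c_R$. In the whole election, the lead of $p$ over $x$ and the lead of $y$ over $p$ are both at least $\Lambda$.

In the Yes case, let $V_2$ consist of the item voters of a solution and all new voters who are not neutral. In $V_1$, the leads of $p$ over each $c_R$ and each $z_i$ equal $\Lambda$, and its leads over $x$ and $y$ are at least $\Lambda$. In $V_2$, candidate $x$ has score $2T+k+\Lambda$, candidate $y$ has score $2T+k$, and no other score exceeds $T$. So in every perturbation the finalists are $p$ and $x$, and $p$ wins.

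In the No case, suppose that a partition succeeds in some perturbation. Then, on the given ballots, $p$ is alive in one part, say $V_1$. Its lead there over $z_i$ is at most $\Lambda$ minus the number of $\{y,z_i\}$-voters in $V_1$. So fewer than $2\Lambda$ voters of each of these two groups are in $V_1$. By Claim~\ref{cla:base}, more than $k+6\Lambda$ item voters are in $V_2$.

Count scores in $V_2$, ignoring the neutral voters, who cannot lower a lead of $y$. Candidate $y$ has more than $2T+k+2\Lambda$, candidate $x$ has at most $2T+k+\Lambda$, and everyone else has at most $T+t$. So all leads of $y$ in $V_2$ are at least $\Lambda$. In the perturbation, $y$ therefore reaches the final round and beats $p$ there, a contradiction.
\end{proof}

\begin{theorem}
Condorcet voting is $\lfloor\gamma\sqrt{n\ln m}\rfloor$-resistant to constructive control by partition of voters.
\end{theorem}
\begin{proof}
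Add candidates $d,e,f$ to the Condorcet base election. The base voters, of whom there are at most $3t$, rank them last in the order $d>e>f$. Add the following \emph{extra} voters, where $a=2T-k-\Lambda\ge14t$.
\begin{itemize}
\item There are $a$ voters $d>f>e>\cdots>p$.
\item There are $T$ voters $f>e>d>\cdots>p$.
\item There are $T$ voters $e>d>f>\cdots>p$.
\end{itemize}
Among the extra voters, $d$ leads $f$ by $a$, $f$ leads $e$ by $a$, and $e$ leads $d$ by $k+\Lambda$. Also $d$ leads every old candidate by $a+2T$. In particular, $d$ leads $p$ by at least $\Lambda$ in the whole election.

In the Yes case, let $V_2$ consist of the item voters of a solution and all extra voters. All leads of $p$ in $V_1$ are at least $\Lambda$. In $V_2$, candidate $e$ leads $d$ by exactly $\Lambda$. Moreover, $f$ leads $e$, and $d$ leads $f$ and every old candidate, each by at least $\Lambda$. So in every perturbation $V_2$ has no winner, and $p$ is the only finalist.

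In the No case, suppose that a partition succeeds in some perturbation. Then, on the given ballots, $p$ is alive in one part, say $V_1$. Let $\xi$ be the number of extra voters in $V_1$. Every item voter and every filler voter ranks exactly one of $c_I$ and $c_\emptyset$ above $p$. So the leads of $p$ over these two candidates in $V_1$ sum to at most $2\Lambda-2\xi$. It follows that $\xi<2\Lambda$.

Since the extra voters rank $p$ last, $p$ is also alive among the base voters of $V_1$. By Claim~\ref{cla:base}, more than $k+14\Lambda$ base voters are in $V_2$. So in $V_2$ the lead of $d$ over $e$ is at least $(k+14\Lambda)-(k+\Lambda)-\xi\ge\Lambda$. Its other leads there are at least $a-\xi-3t\ge\Lambda$. In the perturbation, $d$ therefore reaches the final round and beats $p$ there, a contradiction.
\end{proof}

\section{Conclusions}

We have located the critical margin of every resistance in the classification of~\cite{HHR07}. Of the 21, only the twelve that concern candidate control in plurality elections survive uncertainty about a constant fraction of the ballots. The seven resistances of approval and Condorcet voting survive $\Theta(\sqrt{n\log m})$ ballots, and the remaining two do not survive one. So a count of resistances is an incomplete guide to choosing a voting system. It also matters how close the election is expected to be.

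Three things are not settled here. For the four constructive candidate-partition problems, we have only placed the critical margin between $n/10$ and $n/2$. For deleting candidates, our hardness proof between $n/10$ and $n/6$ uses ETH, and we do not know whether these problems are NP-hard in that range. Finally, the constants in the two $\sqrt{n\log m}$ bounds do not match.

\end{document}
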